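\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\la}{\lambda}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The closure of focusing NLS multi-solitons\\
via Blaschke--Potapov products}
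\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local limits of multi-soliton solutions of the focusing
nonlinear Schr\"odinger equation whose eigenvalues are taken from a
prescribed bounded sequence $\{\la_j\}$. If $\sum\Im\la_j<\infty$, the limits
form a compact family of infinite Darboux series. If $\sum\Im\la_j=\infty$,
every smooth solution on every convex space-time domain is such a limit, with
no assumption of smallness, decay or analyticity. This solves the focusing
counterpart of the closure problem settled by Lundina and Marchenko for the
Korteweg--de Vries equation. For arbitrary sequences of distinct eigenvalues
we show that the multi-soliton profiles at a fixed time are dense exactly
under the condition of Sz\'asz.
\end{abstract}

\section{Introduction}

This paper concerns the focusing nonlinear Schr\"odinger (NLS) equation
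\begin{equation}\label{nls}
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0 .
\end{equation}
An $N$-soliton solution of \eqref{nls} is specified by $N$ eigenvalues in the
upper half-plane $\bbC_+$, which give the amplitudes and velocities of the
solitons, and by $N$ norming constants, which give their positions and
phases. We ask which solutions can be obtained as $N\to\infty$ when the
eigenvalues are prescribed and the norming constants are free.

\begin{theorem}\label{t:intro}
Let $\la_1,\la_2,\dots$ be a bounded sequence of distinct points of $\bbC_+$,
and let $\Omega\subset\bbR^2$ be a nonempty convex open set. The following
are equivalent.
\begin{itemize}
\item[(a)] For every smooth solution $\psi$ of \eqref{nls} in $\Omega$ there
are $N$-solitons $\psi_N$, with eigenvalues exactly $\la_1,\dots,\la_N$, such
that $\psi_N\to\psi$ with all derivatives, uniformly on compact subsets of
$\Omega$.
\item[(b)] $\sum_j\Im\la_j=\infty$.
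\end{itemize}
\end{theorem}

For the Korteweg--de Vries (KdV) equation, the closure of the multi-solitons
with eigenvalues in a bounded interval was described by Lundina \cite{Lun}
and Marchenko \cite{Mar}. It is compact, and its elements are bounded, real
analytic and reflectionless. Compactness also holds for the dark solitons of
the defocusing NLS equation \cite{LM}. The KdV closure has been studied
further in \cite{GKZ,HMR,HMM}, and it contains the primitive potentials of
\cite{DZZ,Nab} that are used to model soliton gases. Theorem \ref{t:intro}
shows that the focusing equation behaves in the opposite way. It is one part
of Theorem \ref{t:main}, which also covers multiple eigenvalues, identifies
the closure when (b) fails, and treats unbounded sequences at a fixed time.

The solitons of \eqref{nls} were found by Zakharov and Shabat \cite{ZS72},
and solutions with infinitely many of them were considered by Kamvissis
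\cite{Kam}. The limit $N\to\infty$ is now basic to the theory of focusing
soliton gases \cite{ET}, and random multi-solitons have been used
numerically to model the modulational instability of a plane wave
\cite{Gel}. The rigorous results known to us compute the limit for
particular choices of data. Bilman and Buckingham \cite{BB} treat one
eigenvalue of growing multiplicity. Bertola, Grava and Orsatti \cite{BGO}
let the eigenvalues fill a planar domain, and find that for certain domains
and norming constants the limit has only finitely many solitons, an effect
they call shielding. Girotti, Grava, McLaughlin and Najnudel \cite{GGMN}
treat random eigenvalues. We know of no earlier description of the set of
all limits. For linear equations with constant coefficients, approximation
by exponential solutions on convex sets is a theorem of Malgrange
\cite{Mal}; see \cite{EP} for approximation by decaying solutions of the
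linear Schr\"odinger equation. Theorem \ref{t:intro} is a nonlinear, large
data statement of the same kind.

The rest of Section 1 fixes notation and states Theorem \ref{t:main}.
Section 2 contains the facts about dressing that we need and deals with the
case $\sum\Im\la_j<\infty$. Section 3 proves a Runge theorem for matrix
functions with prescribed poles. Section 4 constructs wave functions for an
arbitrary local solution and completes the proof for bounded sequences.
Section 5 is devoted to unbounded sequences.

\subsection{Blaschke--Potapov products and multi-solitons}

Write $z=(x,t)$ and $\theta(z,\la)=\la x+2\la^2t$. The symbol $\dd$ in
one-forms refers to $z$, and $\dbar=\partial/\partial\bar\la$. Put
\[
\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
Q=\begin{bmatrix}0&\psi\\-\bar\psi&0\end{bmatrix}.
\]
Equation \eqref{nls} is the compatibility condition of the system
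$\dd T=AT$, where
\begin{equation}\label{lax}
A=U\dd x+V\dd t,\qquad U=-i\la\sigma+Q,\qquad
V=-2i\la^2\sigma+2\la Q+i\sigma(Q_x-Q^2).
\end{equation}
The solution with $T(0,\la)=I$ is called the \emph{fundamental solution}. It
is entire in $\la$ and has determinant one.

For a scalar, vector or matrix function of $\la$ we set
$f^\sharp(\la)=\overline{f(\bar\la)}$, entry by entry. A matrix function $F$
is \emph{symmetric} if $FJ=JF^\sharp$, that is, if its columns have the form
$(f,Jf^\sharp)$. A scalar function $a$ is symmetric if $a=a^\sharp$.
Products and inverses of symmetric functions are symmetric. The functions
$U$, $V$, $T$ and $e^{-i\theta\sigma}$ are symmetric.

For $w\in\bbC_+$ and an orthogonal projection $P$ of rank one in $\bbC^2$, let
\[
\beta_w(\la)=\frac{\la-w}{\la-\bar w},\qquad b_{w,P}=I-P+\beta_wP .
\]
A \emph{Blaschke--Potapov product} \cite{Pot} is a finite product
$B=b_{w_N,P_N}\cdots b_{w_1,P_1}$. It is unitary on $\bbR$, contractive in
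$\bbC_+$, and $B(\infty)=I$. For each $z\in\bbR^2$ there is a unique such
product $B(z,\cdot)$, with the same determinant as $B$, for which
\begin{equation}\label{TB}
T_B(z,\la)=B(z,\la)e^{-i\theta\sigma}B(\la)^{-1}
\end{equation}
is entire in $\la$. The function
\begin{equation}\label{psiB}
\psi_B(z)=2i\lim_{\la\to\infty}\la B(z,\la)_{12}
\end{equation}
solves \eqref{nls}; see Lemma \ref{l:darboux}.

\begin{definition}\label{d:sol}
Let $\{\la_j\}_{j\ge1}$ be a sequence in $\bbC_+$, with repetitions allowed.
We set
\[
\cS_N=\{\psi_B:\ \det B=\beta_{\la_1}\cdots\beta_{\la_N}\},\qquad
\cS=\bigcup_{N\ge1}\cS_N .
\]
If $\la_1,\dots,\la_N$ are distinct and $\ker B(\la_j)$ is spanned by
$(1,\gamma_j)^{\mathsf T}$ with $\gamma_j\ne0$ for every $j$, then $\psi_B$
is the \emph{$N$-soliton} with eigenvalues $\la_j$ and norming constants
$\gamma_j$.
\end{definition}

These are the classical $N$-solitons; their usual residue conditions appear
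in \eqref{res} below. The set $\cS_N$ also contains the degenerate solutions
in which some solitons have moved to infinity. Repeated points give
solitons with multiple poles.

\subsection{The closure of the multi-solitons}

We give $C^\infty(\Omega)$ the topology of locally uniform convergence of
all derivatives. Two conditions on the eigenvalues will occur:
\begin{itemize}
\item[(M)] infinite total mass, $\ \sum_j\Im\la_j=\infty$;
\item[(Sz)] the condition of Sz\'asz \cite{Sz},
$\ \displaystyle\sum_j\frac{\Im\la_j}{1+|\la_j|^2}=\infty$.
\end{itemize}
For bounded sequences they are equivalent.

\begin{theorem}[Main Theorem]\label{t:main}
Let $\{\la_j\}\subset\bbC_+$, and let $\Omega\subset\bbR^2$ be a nonempty
convex open set.
\begin{itemize}
\item[(i)] If $\{\la_j\}$ is bounded and \textup{(M)} holds, the closure of
$\cS$ in $C^\infty(\Omega)$ is the set of all smooth solutions of
\eqref{nls} in $\Omega$.
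\item[(ii)] If $\{\la_j\}$ is bounded and \textup{(M)} fails, this closure
is compact. It consists of the restrictions to $\Omega$ of the infinite
Darboux series \eqref{series}, and its elements satisfy
$|\psi|\le2\sum_j\Im\la_j$.
\item[(iii)] If the $\la_j$ are distinct, but not necessarily bounded, then
$\{\psi(\cdot,0):\psi\in\cS\}$ is dense in $C^\infty(\bbR)$ if and only if
\textup{(Sz)} holds.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) applies to a constant sequence. Thus the multiple-pole solitons
with the single eigenvalue $i$ already approximate every smooth solution. It
also applies, almost surely, to independent samples from any probability
distribution on a bounded subset of $\bbC_+$. So the eigenvalue distribution
of a focusing soliton gas, taken alone, does not restrict its local limit.
Finally, $N$-solitons are global and decay exponentially in $x$. Hence every
smooth solution on a convex domain is a local limit of global solutions with
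Schwartz initial data.
\end{remark}

\begin{remark}
We claim no bound on the approximating solutions that is uniform on all of
$\bbR^2$. For unbounded sequences we obtain a necessary and sufficient
condition only at a fixed time.
\end{remark}

Part (i) is proved in two steps. First, an arbitrary smooth solution is
approximated by functions whose wave function is holomorphic at
$\la=\infty$ (Theorem \ref{t:local}). Second, the value of such a wave
function at $z=0$ is approximated, up to a scalar factor, by
Blaschke--Potapov products with the prescribed zeros (Theorem
\ref{t:runge}).

\begin{proof}[Proof of Theorem \ref{t:intro}]
Assume (b). By Lemma \ref{l:props} the sets $\cS_N$ increase, and the
$N$-solitons are dense in $\cS_N$. Since $C^\infty(\Omega)$ is metrizable,
(a) follows from Theorem \ref{t:main}(i). If (b) fails, then by Theorem
\ref{t:main}(ii) the plane wave $ae^{2ia^2t}$ with $a>2\sum\Im\la_j$ is not a
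limit of elements of $\cS$.
\end{proof}

\section{Preliminaries and elements of the dressing method}

\subsection{Darboux transformations}

The two lemmas in this subsection are classical; see \cite{Pot,ZS79,TU}. We
include the proofs to fix the normalizations.

\begin{lemma}\label{l:darboux}
Let $B=b_{w_N,P_N}\cdots b_{w_1,P_1}$. Set $T_0=e^{-i\theta\sigma}$. For
$j=1,\dots,N$ let $P_j(z)$ be the orthogonal projection onto
$T_{j-1}(z,w_j)\ran P_j$, and let
$T_j=b_{w_j,P_j(z)}T_{j-1}b_{w_j,P_j}^{-1}$. Then
$B(z,\cdot)=b_{w_N,P_N(z)}\cdots b_{w_1,P_1(z)}$ is the unique
Blaschke--Potapov product with determinant $\det B$ for which \eqref{TB} is
entire. The function
\begin{equation}\label{sum}
\psi_B(z)=4\sum_{j=1}^N\Im w_j\,P_j(z)_{12}
\end{equation}
solves \eqref{nls}, and $T_B=T_N$ is its fundamental solution.
\end{lemma}

\begin{proof}
Suppose $T_{j-1}$ is entire and takes values in $SU(2)$ on $\bbR$. Then $T_j$
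has no pole at $w_j$, because $(I-P_j(z))T_{j-1}(z,w_j)P_j=0$. It takes
values in $SU(2)$ on $\bbR$, so it is symmetric and has no pole at
$\bar w_j$ either. Thus $T_N$ is entire. If $B'(z,\cdot)$ is a second product
with the stated properties, then $B'(z,\cdot)B(z,\cdot)^{-1}$ is entire and
equals $I$ at infinity. This gives uniqueness. Formula \eqref{sum} follows
from $\beta_w=1-2i\Im w/\la+O(\la^{-2})$.

Write $M=B(z,\cdot)\sigma B(z,\cdot)^{-1}=\sigma+M_1/\la+M_2/\la^2+\cdots$.
The form $\dd T_B\,T_B^{-1}$ is entire and equals
$-iM\dd\theta+O(1/\la)$ at infinity. It is therefore the polynomial part of
$-iM\dd\theta$. By \eqref{psiB} and symmetry, $M_1=iQ$, where $Q$ is built
from $\psi_B$. So the $\dd x$ component is $U$. The identity $M^2=I$ gives
the diagonal part of $M_2$, and $M_x=[U,M]$ gives its off-diagonal part. The
result is $-2iM_2=i\sigma(Q_x-Q^2)$. Hence $\dd T_B=AT_B$, and $\psi_B$
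solves \eqref{nls}. Clearly $T_B(0,\la)=I$.
\end{proof}

\begin{lemma}\label{l:props}
Every Blaschke--Potapov product with determinant
$\beta_{\la_1}\cdots\beta_{\la_N}$ can be written as
$b_{\la_N,P_N}\cdots b_{\la_1,P_1}$. The sets $\cS_N$ are invariant under
translations of $\bbR^2$. If $\det B$ is a subproduct of
$\beta_{\la_1}\cdots\beta_{\la_N}$, then $\psi_B\in\cS_N$; in particular
$\cS_N\subset\cS_{N+1}$. If $\la_1,\dots,\la_N$ are distinct, the lines
$\ker B(\la_j)$ can be prescribed arbitrarily, and the $N$-solitons are
dense in $\cS_N$.
\end{lemma}

\begin{proof}
Choose $P_1$ with $B(\la_1)P_1=0$. Then $Bb_{\la_1,P_1}^{-1}$ is rational,
holomorphic in $\bbC_+$ and unitary on $\bbR$. After $N$ such divisions we
are left with a function of this kind that has determinant one. It is
symmetric, hence entire, hence equal to $I$.

The uniqueness in Lemma \ref{l:darboux} gives
$\psi_B(z+z_0)=\psi_{B(z_0,\cdot)}(z)$. It also shows that replacing $B$ by
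$B\diag(\beta_w,1)$ replaces $B(z,\cdot)$ by $B(z,\cdot)\diag(\beta_w,1)$.
This does not change $\psi_B$, which proves the claim about subproducts.

For distinct points, the lines $\ell_j=\ker B(\la_j)$ and the projections
are related by
$\ran P_j=(b_{\la_{j-1},P_{j-1}}\cdots b_{\la_1,P_1})(\la_j)\,\ell_j$.
The matrices here are invertible. So the $\ell_j$ are arbitrary, and
$\psi_B\in C^\infty(\bbR^2)$ depends continuously on them. It remains to
note that lines other than the two coordinate axes are dense.
\end{proof}

\subsection{Infinite Darboux series}

Let $\mathbf P=(P_j)_{j\ge1}$ be a sequence of rank one orthogonal
projections. Such sequences form a compact space in the product topology.
The recursion of Lemma \ref{l:darboux}, with $w_j=\la_j$, defines $P_j(z)$
for all $j$. When (M) fails we put
\begin{equation}\label{series}
\psi_{\mathbf P}(z)=4\sum_{j=1}^\infty\Im\la_j\,P_j(z)_{12}.
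\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Since $|P_j(z)_{12}|\le1/2$, the series converges uniformly in
$(z,\mathbf P)$, and its sum is at most $2\sum\Im\la_j$ in modulus. Its
$N$th partial sums are exactly the elements of $\cS_N$.

Let $\rho=1+\sup|\la_j|$. On the circle $|\la|=\rho$ all the finite products
satisfy $\|B(z,\la)\|\le\prod_j(1+2\Im\la_j)<\infty$. Moreover,
\[
B_x=UB+i\la B\sigma,\qquad
\psi_B=\frac1\pi\oint_{|\la|=\rho}B_{12}\,\dd\la .
\]
By induction, each $x$-derivative of $B$ on the circle, and of $\psi_B$, is
bounded uniformly in $z$, $N$ and $\mathbf P$. By \eqref{nls} the same is
true of all derivatives of $\psi_B$. On a family with such bounds, locally
uniform convergence implies convergence in $C^\infty(\bbR^2)$. Hence
\eqref{series} converges in $C^\infty(\bbR^2)$ and depends continuously on
$\mathbf P$. So $\cS_\infty=\{\psi_{\mathbf P}\}$ is a compact subset of the
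closure of $\cS$.

Conversely, $\psi\in\cS$ belongs to $\cS_N$ for all large $N$. Its uniform
distance from $\cS_\infty$ is thus at most $2\sum_{j>N}\Im\la_j$, and
compactness gives $\psi\in\cS_\infty$. So $\cS_\infty$ is the closure of
$\cS$ in $C^\infty(\bbR^2)$. As it is compact, its restriction to $\Omega$ is
the closure in $C^\infty(\Omega)$.
\end{proof}

\subsection{Loops holomorphic at infinity}

For $\rho>0$ let $\Delta=\{|\la|\ge\rho\}\cup\{\infty\}$. Let $G_\rho$ be the
group of symmetric matrix functions $g$ that are continuous on $\Delta$ and
holomorphic in its interior, with $\det g=1$ and $g(\infty)=I$. We give it
the uniform norm. If the zeros of $\det B$ lie in $|\la|<\rho$, then
\[
\widehat B=(\det B)^{-1/2}B\in G_\rho,
\]
where the square root equals $1$ at infinity.

Let $K\subset\bbR^2$ be a compact convex set with $0$ in its interior, and
let $k\ge0$. We write $\cB$ for the Banach algebra of $2\times2$ matrix
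functions of class $C^k$ on $K$. The following is a local version of the
loop group construction of solutions \cite{SW,TU}.

\begin{definition}\label{d:dress}
A function $u\in C^k(K)$ is \emph{generated by} $g\in G_\rho$ if there are
invertible matrix functions $\Phi$ and $T$ such that
\begin{equation}\label{fact}
\Phi(z,\la)e^{-i\theta\sigma}=T(z,\la)g(\la)\quad(z\in K,\ |\la|\ge\rho),
\qquad u=2i\lim_{\la\to\infty}\la\Phi_{12}.
\end{equation}
Here $\Phi(z,\cdot)$ is required to be continuous on $\Delta$ and holomorphic
in its interior, with $\Phi(z,\infty)=I$. The function $T$ is required to be
entire in $\la$, and continuous as a map from $\bbC$ to $\cB$.
\end{definition}

By \eqref{TB}, $\psi_B$ is generated by $\widehat B$, with
$\Phi=(\det B)^{-1/2}B(z,\cdot)$ and $T=T_B$.

\begin{lemma}\label{l:stab}
If $u_n$ and $u$ are generated by $g_n$ and $g$, and $g_n\to g$ in $G_\rho$,
then $u_n\to u$ in $C^k(K)$.
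\end{lemma}

\begin{proof}
Let $\Phi_n,T_n$ and $\Phi,T$ be as in \eqref{fact}, and put
$Y_n=T_nT^{-1}$. On the circle $|\la|=\rho$,
\begin{equation}\label{jump}
\Phi_n\Phi^{-1}=Y_n(I+W_n),\qquad W_n=T(g_ng^{-1}-I)T^{-1},
\end{equation}
and $W_n\to0$ in $\cB$ uniformly on the circle. Let $\Pi$ be the projection
of $L^2$ of the circle onto the nonnegative powers of $\la$. The left side
of \eqref{jump} is holomorphic outside the circle and equals $I$ at infinity,
while $Y_n$ is entire. Therefore
\[
Y_n+\Pi(Y_nW_n)=I .
\]
The operator $Y\mapsto\Pi(YW_n)$ and its $z$-derivatives of order at most $k$
tend to zero in norm, uniformly on $K$. Hence, for large $n$, $Y_n$ is
bounded in $C^k(K;L^2)$. Comparing the coefficients of $1/\la$ in
\eqref{jump}, we get
\[
u_n-u=\frac1\pi\oint_{|\la|=\rho}(Y_nW_n)_{12}\,\dd\la\to0
\quad\text{in }C^k(K).\qedhere
\]
\end{proof}

\section{Approximation of loops with prescribed poles}

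\begin{theorem}\label{t:runge}
Assume that $\sup|\la_j|<\rho$ and that \textup{(M)} holds. Then the functions
$\widehat B$, where $\det B$ is a finite subproduct of $\prod_j\beta_{\la_j}$,
are dense in $G_\rho$.
\end{theorem}

We pass from a closed semigroup to a Lie algebra, following the proof in
\cite[Section 3.5]{PS} that polynomial loops are dense. The additional points
here are that each $\la_j$ can be used only once, and that the $\la_j$ may
accumulate only on the real axis.

\begin{proof}
Let $\cA$ be the real Banach algebra of symmetric scalar functions that are
continuous on $\Delta$, holomorphic in its interior and zero at infinity.
Let $\fg=\cA\otimes\su$. This is the space of traceless symmetric matrix
functions with the same three properties. Let
$\mathbb S=\{S\in\su:S^2=-I\}$. For $w\in\bbC_+$ with $|w|<\rho$ put
$\alpha_w=\frac1{2i}\log\beta_w\in\cA$. Then
\begin{equation}\label{rot}
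\widehat b_{w,P}=\exp(\alpha_wS)=\cos\alpha_w\,I+\sin\alpha_w\,S,
\qquad S=i(2P-I),
\end{equation}
and $S$ runs over all of $\mathbb S$ as $P$ varies.

\emph{Step 1: a semigroup and its Lie algebra.}
Let $\cH_m$ be the closure in $G_\rho$ of the set of finite products of
factors $\widehat b_{\la_j,P_j}$ with pairwise different indices $j\ge m$.
The empty product is allowed. Let $\cH=\bigcap_m\cH_m$. This is a closed
semigroup. Indeed, given $g,h\in\cH$, we first approximate $g$ using indices
$j\ge m$, and then approximate $h$ using indices larger than all those
already used. We shall prove that $\cH=G_\rho$.

Put $\fh=\{X\in\fg:\ e^{sX}\in\cH\text{ for all }s\in\bbR\}$. The formulas
\[
e^{X+Y}=\lim_{n\to\infty}\bigl(e^{X/n}e^{Y/n}\bigr)^n,\qquad
e^{[X,Y]}=\lim_{n\to\infty}
\bigl(e^{X/n}e^{Y/n}e^{-X/n}e^{-Y/n}\bigr)^{n^2}
\]
hold in every Banach algebra. They show that $\fh$ is a closed real Lie
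subalgebra of $\fg$. Since $[\su,\su]=\su$, the set
\[
\cA_0=\{a\in\cA:\ aX\in\fh\text{ for all }X\in\su\}
\]
is a closed real subalgebra of $\cA$.

\emph{Step 2: $\cA_0+i\cA_0$ contains $1/(\la-\zeta)$ for some $\zeta$ with
$|\zeta|<\rho$.}
By (M) and compactness there is a point $\xi$, $|\xi|<\rho$, such that
\begin{equation}\label{xi}
\sum_{|\la_j-\xi|<\epsilon}\Im\la_j=\infty\qquad\text{for every }\epsilon>0 .
\end{equation}

Suppose first that $\xi$ is real. As $w\to\xi$ in $\bbC_+$,
\[
\alpha_w=-\Im w\Bigl(\frac1{\la-\xi}+O(|w-\xi|)\Bigr)
\quad\text{uniformly on }\Delta .
\]
Given $s>0$, $m$ and $\epsilon$, use \eqref{xi} to choose finitely many
indices $j\ge m$ with $|\la_j-\xi|<\epsilon$ and
$|\sum\Im\la_j-s|<\epsilon$. The product of the corresponding factors
\eqref{rot}, all with the same $S$, is $\exp(-sS/(\la-\xi))+O(\epsilon)$.
Hence $\exp(-sS/(\la-\xi))\in\cH$. Since $\mathbb S=-\mathbb S$, we obtain
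$1/(\la-\xi)\in\cA_0$.

Suppose now that $\xi\in\bbC_+$, and write $\alpha=\alpha_\xi$. A subsequence
of $\{\la_j\}$ tends to $\xi$, so $e^{\alpha S}\in\cH$ for all
$S\in\mathbb S$. If $S,X\in\mathbb S$ anticommute, then
$S\cos s+X\sin s\in\mathbb S$, and
\[
\gamma(s)=e^{\alpha(S\cos s+X\sin s)}e^{-\alpha S}
\]
is a smooth curve in $\cH$ with $\gamma(0)=I$. Since
$\gamma(s/n)^n\to e^{s\gamma'(0)}$, we have
\[
\gamma'(0)=\sin\alpha\cos\alpha\,X-\sin^2\alpha\,XS\in\fh .
\]
Replacing $S$ by $-S$ shows that each of the two terms lies in $\fh$. Each of
$X$ and $XS$ can be any element of $\mathbb S$. Thus $\sin\alpha\cos\alpha$
and $\sin^2\alpha$ belong to $\cA_0$, and $\cA_0+i\cA_0$ contains
\[
-2\sin^2\alpha+2i\sin\alpha\cos\alpha=\beta_\xi-1
=\frac{\bar\xi-\xi}{\la-\bar\xi}.
\]

\emph{Step 3: conclusion.}
The function $1/(\la-\zeta)$ maps $\Delta$ conformally onto a closed disc.
So every $a\in\cA$ is a uniform limit of polynomials in $1/(\la-\zeta)$
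without constant term. By Step 2, $a=\lim(p_n+iq_n)$ with $p_n,q_n\in\cA_0$.
Applying $\sharp$ gives $a=\lim(p_n-iq_n)$, so $a=\lim p_n\in\cA_0$. Hence
$\fh=\fg$.

An element of $G_\rho$ close to $I$ has its logarithm in $\fg$, so $\cH$
contains a neighborhood of $I$. Any $g\in G_\rho$ is joined to $I$ by the
continuous path $g(\la/s)$, $0\le s\le1$. It is therefore a finite product of
elements of this neighborhood, and $\cH=G_\rho$.
\end{proof}

\section{Wave functions of local solutions}

Throughout this section $\psi$ is a smooth solution of \eqref{nls} in a convex
open set $\Omega$, and $K\subset\Omega$ is a compact convex set with $0$ in
its interior. We denote by $T$ the fundamental solution of $\psi$, and we fix
$k\ge0$. Constants may depend on $\psi$, $K$ and $k$, but not on $\la$.

\begin{theorem}\label{t:local}
For every $\epsilon>0$ there is $u\in C^k(K)$ with
$\|u-\psi\|_{C^k(K)}<\epsilon$ such that, for all sufficiently large $\rho$,
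$u$ is generated by an element of $G_\rho$.
\end{theorem}

The difficulty is that the expansion of the wave function at $\la=\infty$
need not converge, and that an error in it can be amplified by factors of
size $e^{c|\la|^2}$. We first construct an exact solution of the linear
system which has the right expansion in all directions, but is only almost
holomorphic in $\la$. We then correct it.

\subsection{The formal wave function}

Put $n=2k+10$, and let $e_1,e_2$ be the standard basis of $\bbC^2$. The next
lemma is the usual Riccati expansion; compare \cite{FT}.

\begin{lemma}\label{l:formal}
There is a vector function $f=e_1+\sum_{j=1}^nf_j(z)\la^{-j}$, with
coefficients smooth in $\Omega$, such that the second component of $f_1$ is
$-i\bar\psi/2$ and
\begin{equation}\label{rem}
\eta:=\dd f-(A+i\dd\theta)f
\end{equation}
contains only powers $\la^j$ with $j\le1-n$.
\end{lemma}

\begin{proof}
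The equation $m_x=2i\la m-\bar\psi-\psi m^2$ determines recursively a formal
series $m=\sum_{j\ge1}m_j(z)\la^{-j}$, with $m_1=-i\bar\psi/2$. Let
\[
e=m_t-(V_{21}-2V_{11}m-V_{12}m^2).
\]
The identity $U_t-V_x+[U,V]=0$ gives $e_x=(2i\la-2\psi m)e$. The series $e$
has only finitely many positive powers of $\la$. If it were nonzero, its
highest term, multiplied by $2i\la$, could not be cancelled in this equation.
So $e=0$.

Thus $v=(1,m)^{\mathsf T}$ satisfies $(\dd-A)v=-\omega v$, where
$\omega=A_{11}+A_{12}m$. Applying $\dd-A$ again and using compatibility, we
get $\dd\omega=0$. The closed form
\[
\omega+i\dd\theta=\psi m\,\dd x+\bigl(i|\psi|^2+(2\la\psi+i\psi_x)m\bigr)\dd t
\]
contains only negative powers of $\la$, because $i|\psi|^2+2\psi m_1=0$. As
$\Omega$ is convex, it equals $\dd h$ for a formal series
$h=\sum_{j\ge1}h_j(z)\la^{-j}$. The series $e^hv$ satisfies
$\dd(e^hv)=(A+i\dd\theta)e^hv$. Let $f$ be its truncation after the term
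$\la^{-n}$. The claim about $\eta$ follows because $A+i\dd\theta$ is quadratic
in $\la$.
\end{proof}

Let $F=(f,Jf^\sharp)$. By the symmetry of $A$ we have, uniformly on $K$,
\begin{equation}\label{F}
F=I+O(\la^{-1}),\qquad \dd F=AF+iF\sigma\dd\theta+O(\la^{1-n}),\qquad
2i\lim_{\la\to\infty}\la F_{12}=\psi .
\end{equation}

\begin{lemma}\label{l:prop}
For $z,q\in K$ and all large $|\la|$,
\[
\|T(z,\la)T(q,\la)^{-1}\|\le Ce^{|\Im\theta(z-q,\la)|}.
\]
\end{lemma}

\begin{proof}
Let $z_s=q+s(z-q)$ and $Y(s)=F(z_s)^{-1}T(z_s)T(q)^{-1}$, $0\le s\le1$. By
\eqref{F}, and since $\theta$ is linear in $z$,
$Y'=(-i\theta(z-q,\la)\sigma+O(1))Y$. The Hermitian part of the coefficient
has norm at most $|\Im\theta(z-q,\la)|+C$. Gronwall's inequality and the
boundedness of $F^{\pm1}$ give the claim.
\end{proof}

\subsection{An almost holomorphic wave function}

For $p\in K$ and $\la\ne0$, the solution of $\dd\varphi=(A+i\dd\theta)\varphi$
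that agrees with $f$ at $p$ is
\[
\varphi_p(z,\la)=e^{i\theta(z-p,\la)}T(z,\la)T(p,\la)^{-1}f(p,\la).
\]
It stays close to $f$ on $K$ when $p$ nearly minimizes $\Im\theta(\cdot,\la)$.
For a rectangle, this is the reason for normalizing eigenfunctions at the
corners in the method of Fokas; see \cite{FI}. To make the choice of $p$
smooth in $\la$, we average with a Gibbs weight:
\begin{equation}\label{avg}
\varphi(z,\la)=\int_K\varphi_p(z,\la)\kappa(p,\la)\,\dd p,\qquad
\kappa(p,\la)=
\frac{e^{-2\Im\theta(p,\la)}}{\int_Ke^{-2\Im\theta(q,\la)}\dd q}.
\end{equation}

\begin{proposition}\label{p:almost}
The symmetric matrix $\Phi=(\varphi,J\varphi^\sharp)$ has the form
\begin{equation}\label{Phi}
\Phi(z,\la)=T(z,\la)\Gamma(\la)e^{i\theta\sigma},
\end{equation}
where $\Gamma$ is smooth in $\bbC\setminus\{0\}$. As $\la\to\infty$,
\begin{equation}\label{est}
\|\Phi-F\|_{\cB}=O(|\la|^{-5}),\qquad\|\dbar\Phi\|_{\cB}=O(|\la|^{-4}).
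\end{equation}
\end{proposition}

\begin{proof}
By \eqref{avg}, $\varphi=e^{i\theta}Tc$ with a smooth vector $c(\la)$ that
does not depend on $z$. Since $T$ is symmetric, \eqref{Phi} holds with
$\Gamma=(c,Jc^\sharp)$.

Fix $\la$ with $|\la|$ large. Let $p_*$ minimize $\Im\theta(\cdot,\la)$ on
$K$, and put $\delta(p)=\Im\theta(p-p_*,\la)\ge0$. By \eqref{rem} and
variation of constants along the segment from $p$ to $z$,
\[
\varphi_p(z)-f(z)=-\int_{q\in[p,z]}e^{i\theta(z-q)}T(z)T(q)^{-1}\eta(q).
\]
For $q$ on this segment, $y=\Im\theta(z-q)$ equals $s(\delta(z)-\delta(p))$
for some $s\in[0,1]$. So $y\ge-\delta(p)$. By Lemma \ref{l:prop}, the matrix
in front of $\eta$ has norm at most $Ce^{-y+|y|}\le Ce^{2\delta(p)}$. Thus
\begin{equation}\label{one}
|\varphi_p(z)-f(z)|\le C|\la|^{1-n}e^{2\delta(p)},\qquad z,p\in K.
\end{equation}

By convexity, $K$ contains $p_*+|\la|^{-2}(K-p_*)$. On this set $\delta\le C$,
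and its area is $|\la|^{-4}|K|$. Hence
\begin{equation}\label{two}
e^{2\delta(p)}\kappa(p,\la)=\Bigl(\int_Ke^{-2\delta(q)}\dd q\Bigr)^{-1}
\le C|\la|^4 .
\end{equation}
Differentiating the formula for $\kappa$ gives
$|\dbar\kappa|\le C|\la|\kappa$. The functions $\varphi_p$ and $f$ are
holomorphic in $\la$, and $\int_K\kappa\,\dd p=1$. Therefore
\[
\varphi-f=\int_K(\varphi_p-f)\kappa\,\dd p,\qquad
\dbar\varphi=\int_K(\varphi_p-f)\dbar\kappa\,\dd p .
\]
By \eqref{one} and \eqref{two}, these are $O(|\la|^{5-n})$ and
$O(|\la|^{6-n})$, respectively, uniformly on $K$.

Finally,
\[
\dd(\varphi-f)=(A+i\dd\theta)(\varphi-f)-\eta,\qquad
\dd(\dbar\varphi)=(A+i\dd\theta)\dbar\varphi .
\]
So each derivative in $z$ costs at most a factor $C|\la|^2$. Since
$n=2k+10$, this proves \eqref{est} for the first column. The second column
is handled by the identity $\dbar(\varphi^\sharp)=(\dbar\varphi)^\sharp$.
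\end{proof}

\subsection{Holomorphic correction and proof of density}

We remove the error by solving a $\dbar$-problem with small data, a device
familiar from the $\dbar$ steepest descent method \cite{MM}.

\begin{proof}[Proof of Theorem \ref{t:local}]
For large $|\la|$, the matrix $\Phi$ is invertible in $\cB$, with bounded
inverse. By Proposition \ref{p:almost}, the symmetric function
\begin{equation}\label{mu}
\mu=(\dbar\Phi)\Phi^{-1}=T\,(\dbar\Gamma)\Gamma^{-1}\,T^{-1}
\end{equation}
satisfies $\|\mu\|_{\cB}=O(|\la|^{-4})$. For large $R$ consider the equation
\begin{equation}\label{E}
E(\la)=I-\frac1\pi\int_{|\zeta|>R}
\frac{E(\zeta)\mu(\zeta)}{\la-\zeta}\,\dd^2\zeta
\end{equation}
in the space of bounded continuous functions from $\bbC$ to $\cB$. Here
$\dd^2\zeta$ is area measure. Splitting the integral at $|\la-\zeta|=1$, we
see that the integral operator has norm $O(R^{-2})$. So \eqref{E} has a
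unique solution. It satisfies $E=I+O(R^{-2})$, hence is invertible, and it is
symmetric by uniqueness. In the sense of distributions,
\begin{equation}\label{dbarE}
\dbar E=-E\mu\,\mathbf 1_{\{|\la|>R\}} .
\end{equation}
For fixed $z$ the right side is bounded. Thus $E(z,\cdot)$ belongs to
$W^{1,p}_{\rm loc}$ for all $p<\infty$, and the usual rules for
differentiating products and inverses apply. Next,
$\la/(\la-\zeta)=1+\zeta/(\la-\zeta)$, and
$\int_{|\zeta|>R}|\zeta|^{-3}|\la-\zeta|^{-1}\dd^2\zeta\to0$ as
$\la\to\infty$. Hence, in $\cB$,
\begin{equation}\label{E1}
E_1:=\lim_{\la\to\infty}\la(E-I)
=-\frac1\pi\int_{|\zeta|>R}E\mu\,\dd^2\zeta=O(R^{-2}).
\end{equation}

Put $\widetilde\Phi=E\Phi$. By \eqref{mu}, \eqref{dbarE} and Weyl's lemma,
$\widetilde\Phi$ is holomorphic in $|\la|>R$. It is symmetric and invertible,
and it tends to $I$ at infinity. By \eqref{F}, \eqref{est} and \eqref{E1},
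\[
u:=2i\lim_{\la\to\infty}\la\widetilde\Phi_{12}=\psi+2i(E_1)_{12}
=\psi+O(R^{-2})\quad\text{in }C^k(K).
\]
Fix $R$ so large that the error is less than $\epsilon$.

The function $G=ET$ is defined for all $\la\in\bbC$. By \eqref{mu} and
\eqref{dbarE} it satisfies $\dbar G=-G\nu$, where
$\nu=(\dbar\Gamma)\Gamma^{-1}\mathbf 1_{\{|\la|>R\}}$ does not depend on $z$.
It follows that
\[
\widetilde T(z,\la)=G(z,\la)G(0,\la)^{-1}
\]
satisfies $\dbar\widetilde T=0$. So it is entire in $\la$. It is also
invertible, and continuous as a map from $\bbC$ to $\cB$. For $|\la|>R$,
\eqref{Phi} gives
\[
\widetilde\Phi(z,\la)e^{-i\theta\sigma}=G(z,\la)\Gamma(\la)
=\widetilde T(z,\la)\widetilde\Phi(0,\la).
\]
Multiply this identity by the symmetric scalar
$a(\la)=(\det\widetilde\Phi(0,\la))^{-1/2}$, normalized by $a(\infty)=1$.
This does not change the limit that defines $u$. We obtain \eqref{fact} with
$g=a\widetilde\Phi(0,\cdot)$, which lies in $G_\rho$ for every $\rho>R$.
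\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
A limit of solutions in $C^\infty(\Omega)$ is a solution. Conversely, let
$\psi$ be a smooth solution in $\Omega$. Every compact subset of $\Omega$ lies
in a compact convex set $K\subset\Omega$ with nonempty interior. Since $\cS$
is translation invariant, we may assume that $0$ is an interior point of $K$.

Given $k$ and $\epsilon$, take $u$ from Theorem \ref{t:local}. It is generated
by some $g\in G_\rho$ with $\rho>\sup|\la_j|$. By Theorem \ref{t:runge} there
are products $B_m$, whose determinants are subproducts of
$\prod_j\beta_{\la_j}$, such that $\widehat B_m\to g$. By Lemma \ref{l:props}
we have $\psi_{B_m}\in\cS$, and by Lemma \ref{l:stab} we have
$\psi_{B_m}\to u$ in $C^k(K)$. Hence
$\|\psi_{B_m}-\psi\|_{C^k(K)}<\epsilon$ for large $m$.
\end{proof}

\section{Unbounded sequences and the Sz\'asz condition}

In this section the $\la_j$ are distinct and $t=0$. The two subsections prove
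the two implications in Theorem \ref{t:main}(iii).

\subsection{Necessity}

Suppose that (Sz) fails. Choose $y>0$ so that $iy$ is not one of the $\la_j$.
Then $c=\prod_j|\beta_{\la_j}(iy)|$ is positive. Let $\psi_B\in\cS$. In
$\bbC_+$ we have $\|B\|\le1$ and $\|B(x,\cdot)^{-1}\|\le|\det B|^{-1}$. By
\eqref{TB}, $e^{-i\la x\sigma}=B(x,\la)^{-1}T_B(x,\la)B(\la)$, and therefore
\[
\|T_B(x,iy)\|\ge ce^{y|x|},\qquad x\in\bbR .
\]
The solution of $T_x=UT$, $T(0)=I$, depends continuously on the potential. So
this bound holds for every locally uniform limit of profiles from $\cS$. For
a constant potential $a>y$, however, $U^2=(y^2-a^2)I$ at $\la=iy$, and
$T(x,iy)$ is bounded. This potential is therefore not in the closure. \qed

\subsection{Sufficiency}

We use the Marchenko equation in a Hardy space form. It is classical that
multi-solitons correspond to its degenerate kernels; see \cite{ZS72,ADM}.
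Let $H^2_\pm\subset L^2(\bbR;\bbC^2)$ be the Hardy spaces of the upper and
lower half-planes, and let $\Pi_-$ be the orthogonal projection onto $H^2_-$.
Fix $k\ge0$ and $L>0$. For $r\in C_0(\bbR)$ and $x\in[0,L]$ put
\[
a_x(\la)=r(\la)(\la+i)^{-k-2}e^{2i\la x},
\]
and consider the equation
\begin{equation}\label{glm}
v=\Pi_-\bigl(a_x(e_2+J\bar v)\bigr),\qquad v\in H^2_- .
\end{equation}

\begin{lemma}\label{l:glm}
Equation \eqref{glm} has a unique solution $v=(v_1,v_2)^{\mathsf T}$. The
formula
\begin{equation}\label{q}
\overline{q[r](x)}=\frac1\pi\int_\bbR a_x(1+\bar v_1)\,\dd\la
\end{equation}
defines a continuous map $r\mapsto q[r]$ from $C_0(\bbR)$ to $C^k[0,L]$.

Suppose that $w_1,\dots,w_N\in\bbC_+$ are distinct, that
$\det B=\Theta=\prod_j\beta_{w_j}$, and that $\ker B(w_j)$ is spanned by
$(1,\gamma_j)^{\mathsf T}$ with $\gamma_j\in\bbC$. Then
$\psi_B(\cdot,0)=q[r]$ on $[0,L]$, where
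\begin{equation}\label{r}
r(\la)=\sum_{j=1}^N\frac{c_j(w_j+i)^{k+2}}{\la-w_j},\qquad
c_j=-\frac{\gamma_j}{\Theta'(w_j)} .
\end{equation}
\end{lemma}

\begin{proof}
The real linear operator $\mathcal T_xv=\Pi_-(a_xJ\bar v)$ has norm at most
$\|a_x\|_\infty$. Since $J$ is antisymmetric,
\[
\langle\mathcal T_xv,v\rangle
=\int_\bbR a_x\,\bar v^{\mathsf T}J\bar v\,\dd\la=0 .
\]
By the Lax--Milgram lemma, $I-\mathcal T_x$ is invertible and its inverse has
norm at most one. The map $r\mapsto a_x$ is linear and bounded from
$C_0(\bbR)$ to $C^k([0,L];L^1\cap L^\infty)$. This proves the first two
assertions.

For the last one, let $(M_1,M_2)$ be the columns of
$M=B(x,\cdot)\diag(\Theta^{-1},1)$. This matrix lies in $SU(2)$ on $\bbR$, so
$M_2=J\overline{M_1}$ there. The column $M_2$ has no poles in $\bbC_+$, and
$M_1$ has at most simple poles, located at the $w_j$. By \eqref{TB},
$\ker B(x,w_j)=e^{-iw_jx\sigma}\ker B(w_j)$. This says that
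\begin{equation}\label{res}
\operatorname*{Res}_{\la=w_j}M_1=c_je^{2iw_jx}M_2(w_j).
\end{equation}
Take $r$ as in \eqref{r}, and put $v=M_1-e_1\in H^2_-$. By \eqref{res},
$v-a_xM_2$ has no poles in the closed upper half-plane. For $x\ge0$ it is
$O(1/\la)$ there, so it belongs to $H^2_+$. Since $M_2=e_2+J\bar v$, this is
\eqref{glm}. Finally, by \eqref{psiB}, the symmetry of $M$ and the residue
theorem,
\[
\overline{\psi_B(x,0)}=2i\lim_{\la\to\infty}\la M_{21}
=2i\sum_j\operatorname*{Res}_{\la=w_j}M_{21}
=\frac1\pi\int_\bbR a_xM_{22}\,\dd\la .
\]
This is \eqref{q}.
\end{proof}

Now assume (Sz). We must approximate a given $u\in C^\infty(\bbR)$ in $C^k$ on
a given compact interval. By translation invariance we may take the interval
to be $[0,L]$, and we may assume that $u$ has compact support. The Cauchy
problem for \eqref{nls} with data in $\bigcap_sH^s(\bbR)$ has a smooth
solution \cite{Caz}. We apply Theorem \ref{t:intro}, whose proof used only
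parts (i) and (ii) of Theorem \ref{t:main}, to this solution and the
auxiliary eigenvalues $w_j=i+1/j$. It shows that we may assume $u$ to be the
profile of an $N$-soliton. By Lemma \ref{l:glm}, $u=q[r]$ on $[0,L]$, where
$r$ is a linear combination of the functions $1/(\la-w_j)$.

We claim that $r$ lies in the closed linear span in $C_0(\bbR)$ of the
functions $1/(\la-\la_j)$. The argument is the standard one for the theorem
of Sz\'asz. Let $\tau$ be a finite complex measure that annihilates these
functions. Its Cauchy transform $w\mapsto\int(\la-w)^{-1}\dd\tau(\la)$ is a
linear combination of four functions with nonnegative imaginary part, so it
has bounded characteristic in $\bbC_+$. It vanishes at the $\la_j$, which by
(Sz) violate the Blaschke condition. Hence it vanishes identically in
$\bbC_+$, and $\tau$ annihilates $r$. The Hahn--Banach theorem proves the
claim.

Thus $r=\lim r_m$ uniformly, where each $r_m$ is a finite linear combination
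of the functions $1/(\la-\la_j)$. The numbers $\gamma_j$ in \eqref{r} are
arbitrary by Lemma \ref{l:props}. So $q[r_m]$ is the restriction to $[0,L]$
of a profile from $\cS$. By Lemma \ref{l:glm}, $q[r_m]\to u$ in $C^k[0,L]$.
This completes the proof of Theorem \ref{t:main}. \qed

\end{document}
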